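\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\Heg}{Heg}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
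\newcommand{\cD}{\mathcal{D}^+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}

\title[Harmonic forms and Picard groups]{Special cycles, harmonic forms and Picard groups of Baily--Borel compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Ye proved that the Baily--Borel compactification of an orthogonal Shimura variety of dimension at least ten has rational Picard group spanned by the Hodge class. We give a direct proof, valid in dimension at least six. It consists in showing that the harmonic curvature form of a line bundle has no nonconstant Fourier coefficient. It uses neither the previously known case of K3 type nor the generation of Picard groups by special divisors. We also give a short self-contained proof of their theorem that special cycles and Heegner cycles have the same span.
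\end{abstract}

\maketitle

\section{Introduction}

An orthogonal Shimura variety usually has a large Picard group. Bergeron--Li--Millson--Moeglin \cite{BLMM17} described it in terms of special divisors, using Arthur's classification of automorphic representations. Few of these divisor classes extend to the Baily--Borel compactification. Bruinier--Freitag \cite{BF01} found local obstructions, given by theta series, and Huang--Li--M\"uller--Ye \cite{HLMY26} solved a basis problem for these series to show that, for lattices of K3 type in dimension greater than eight, only multiples of the Hodge class extend.

Building on this work, Li and Ye \cite{LY26} answered two questions for general lattices:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Is every special cycle in the sense of Kudla a combination of Heegner cycles?
\item Up to torsion, which line bundles exist on the Baily--Borel compactification?
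\end{enumerate}
We give simpler proofs of both answers. Our main contribution concerns (II), where the method is different and the result is stronger.

\subsection{Span of special cycles and Heegner cycles}

Fix an even lattice $L$ of signature $(2,n)$ and a component $\cD$ of its period domain. Let $X_L$ be the quotient of $\cD$ by the stable orthogonal group $\widetilde\rO^+(L)$. Special cycles and Heegner cycles of codimension $r$, recalled in Section~\ref{subsec:cycles}, span subspaces $\SC^r(X_L)$ and $\Heg^r(X_L)$ of $\CH^r(X_L)_\QQ$.

\begin{theorem}[Li--Ye]\label{thm:comparison}
For $1\leq r\leq n$, one has $\SC^r(X_L)=\Heg^r(X_L)$. The two spans already agree in the group of algebraic cycles with rational coefficients.
\end{theorem}

For the finer problem of individual irreducible components, see Ludwig \cite{Lud26}.

\subsection{Picard group of Baily--Borel compactifications}

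For a subgroup $\Gamma\subseteq\rO^+(L)$ of finite index, let $\overline X_\Gamma$ be the Baily--Borel compactification of $X_\Gamma=\Gamma\backslash\cD$, and let $\bar\lambda_\Gamma$ be its ample Hodge class.

\begin{theorem}\label{thm:picard}
Suppose that $n\geq6$. For every subgroup $\Gamma\subseteq\rO^+(L)$ of finite index,
\[
\Pic(\overline X_\Gamma)_\QQ=\QQ\bar\lambda_\Gamma.
\]
\end{theorem}

Li and Ye prove this for congruence subgroups and $n\geq10$. They reduce to the main theorem of \cite{HLMY26} by means of Theorem~\ref{thm:comparison}, the generation theorem of \cite{BLMM17}, and classification results for discriminant forms. None of these results is used in our proof. Besides textbook analysis and geometry, it needs only the classical facts listed in Section~\ref{subsec:inputs}.

\subsection{Idea of the proof}

\begin{itemize}
\item For Theorem~\ref{thm:comparison}, we attach to a tuple of vectors its \emph{type}, which records the linear combinations lying in $L^\vee$ and their classes modulo $L$. One explicit formula gives a local isometry between any two tuples of the same type. Heegner cycles are defined by inclusions between types, so the theorem follows by inverting a triangular matrix.

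\item For Theorem~\ref{thm:picard}, take a very ample line bundle on $\overline X_\Gamma$. Its Fubini--Study curvature is bounded for the invariant metric. Consequently the primitive part $\omega$ of its harmonic curvature grows more slowly than any exponential of the distance. Expand $\omega$ in a Fourier series on a tube domain. The coefficient of index $\ell\neq0$, a function of the imaginary part $y$, has norm depending only on $(y,y)$ and $(\ell,y)$. If $(\ell,\ell)\geq0$, a first-order equation shows that a nonzero coefficient would grow too fast. If $(\ell,\ell)<0$, then $\ell^\perp$ contains a rational isotropic vector, and a nonzero coefficient would have too many translates of comparable size for Bessel's inequality to hold. It follows that $\omega=0$.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the notation and the results we quote. Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:comparison}, which is not used afterwards. Section~\ref{sec:harmonic} proves a vanishing theorem for harmonic forms, and Section~\ref{sec:picard} deduces Theorem~\ref{thm:picard}.

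\subsection*{Origins of the ideas}

The use of local orbits of saturated tuples in Section~\ref{sec:comparison} is due to Li and Ye, who obtain Lemma~\ref{lem:local} from Kneser's extension theorem \cite[Theorem~1.2.2]{Kit93}. We prove it directly, by adapting Wall's description of isometries through bilinear forms \cite{Wal59}. Our triangular inversion is a variant of the M\"obius inversion of Bruinier--Zuffetti \cite[Lemma~4.13]{BZ26}.

Square-integrable harmonic forms are also the starting point of \cite{BLMM17}. Lemma~\ref{lem:symmetric} is an elementary substitute for the Vogan--Zuckerman classification \cite{VZ84} in bidegree $(1,1)$, and the resulting equations on a potential are the Hua equations \cite{JK80}. The invariance of a Fourier coefficient under the stabilizer of its index appears in Piatetski-Shapiro's work on the Saito--Kurokawa lift \cite{PS83}. The principle that small automorphic representations cannot be cuspidal is familiar from work of Howe and J.-S.~Li; see \cite{Li92}. Lemma~\ref{lem:bounded} is a form of the hyperbolic imbedding theorem of Kobayashi--Ochiai \cite{KO71} and Borel \cite{Bor72}.

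\subsection*{Conventions}
We work over $\CC$, with coarse quotients. A $\Gamma$-invariant form on $\cD$ is identified with the corresponding form on $X_\Gamma$.

\section{Preliminary}\label{sec:prelim}

\subsection{Lattices and orthogonal Shimura varieties}

Put $V=L\otimes\QQ$, $q(v)=\frac12(v,v)$ and $A_L=L^\vee/L$. The domain $\cD$ is one of the two components of
\[
\{[Z]\in\PP(V_\CC):(Z,Z)=0,\ (Z,\bar Z)>0\}.
\]
Its stabilizer in $\rO(L)$ is $\rO^+(L)$, and $\widetilde\rO^+(L)$ is the subgroup acting trivially on $A_L$. For a prime $p$, let $L_p=L\otimes\ZZ_p$, and let $K_{L,p}\subseteq\rO(L_p)$ be the subgroup acting trivially on $L_p^\vee/L_p$. Set $K_L=\prod_pK_{L,p}$.

Let $G$ be the identity component of $\SO(V_\RR)$. It acts transitively on $\cD$, and the stabilizer of a base point $o$ is $\SO(2)\times\SO(n)$. The Hodge bundle is the tautological line bundle, with the metric $(Z,\bar Z)$. Its curvature form
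\[
\kappa=-i\partial\bar\partial\log(Z,\bar Z)
\]
is a $G$-invariant K\"ahler form. Norms, volumes, the distance $d$, the connection $\nabla$ and the trace of a $(1,1)$-form all refer to $\kappa$. A $(1,1)$-form is \emph{primitive} if its trace is zero.

\subsection{Special cycles and Heegner cycles}\label{subsec:cycles}

For a negative definite $T\in\Sym_r(\QQ)$, let $\Omega_T$ be the set of tuples $\bfx\in V^r$ with $\frac12((x_i,x_j))=T$. Each $\bfx\in\Omega_T$ gives a cycle $Z(\bfx)$ on $X_L$, the image of the subdomain orthogonal to $\bfx$. Its multiplicity is determined by this subdomain and the pointwise stabilizer of $\bfx$; see \cite{Kud04} and \cite[\S2.3]{LY26}. We only need that
\begin{equation}\label{eq:span-only}
Z(\gamma\bfx A)=Z(\bfx)\qquad\bigl(\gamma\in\widetilde\rO^+(L),\ A\in\GL_r(\QQ)\bigr).
\end{equation}
A $K_L$-invariant Schwartz function $\varphi:V(\Af)^r\to\QQ$ defines the \emph{special cycle}
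\[
Z(T,\varphi)=\sum_{\bfx\in\widetilde\rO^+(L)\backslash\Omega_T}\varphi(\bfx)Z(\bfx),
\]
a finite sum. For $\mu\in A_L^r$, the characteristic function of $\mu+(L\otimes\widehat\ZZ)^r$ gives the \emph{Heegner cycle} $Z(T,\mu)$.

\subsection{Classical inputs}\label{subsec:inputs}

Let $n\geq3$ and let $\Gamma\subseteq\rO^+(L)$ have finite index. In (B), (C) and (D), assume also that $\Gamma$ is torsion-free and contained in $G$.

\begin{enumerate}[label=\textup{(\Alph*)}]
\item The variety $\overline X_\Gamma$ is normal and projective, its boundary has dimension at most one, and a power of the Hodge bundle extends to an ample line bundle. An inclusion of finite index induces a finite surjection of compactifications, compatible with Hodge classes \cite{BB66}.

\item The manifold $X_\Gamma$ has finite volume, and $G=\Gamma\Xi\fS$ for a Siegel set $\fS$ and a finite set $\Xi$ of rational elements. For compact $Q\subset G$, the set $\fS Q$ lies in a Siegel set \cite[\S\S12--15]{Bor69}. Realize $\cD$ as a bounded domain in $\CC^n$ by the Harish-Chandra embedding. By the construction of the Satake topology, for any Siegel set $\fS'$ the projection $\Xi\fS'o\to\overline X_\Gamma$ extends continuously to the closure of $\Xi\fS'o$ in $\CC^n$ \cite[\S4]{BB66}.

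\item The group $\Gamma$ is Zariski dense in $G$ \cite{Bor60}. The group $G$ has Kazhdan's property (T), so $\Gamma$ has finite abelianization \cite[Chapter~1]{BHV08}. Also, the Laplacian on $L^2$ functions of mean zero on $X_\Gamma$ has spectrum bounded away from zero, since otherwise the orthogonal complement of the constants in $L^2(\Gamma\backslash G)$ would have almost invariant vectors.

\item The Hodge Laplacian on $\cD$ is a constant multiple of the Casimir operator (Kuga's lemma, \cite[Chapter~II, \S2]{BW00}). On a complete Riemannian manifold, such as $X_\Gamma$, an $L^2$ form killed by the Laplacian is closed \cite[\S35]{dR84}.

\item An indefinite rational quadratic space of dimension at least five contains a nonzero isotropic vector (Meyer's theorem, \cite[Chapter~IV, \S3]{Ser73}).
\end{enumerate}

\section{Schwartz functions and cycle spans}\label{sec:comparison}

\subsection{A formula for local isometries}

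\begin{lemma}\label{lem:local}
Let $P$ be a finite free $\ZZ_p$-module, and let $x,y:P\to L_p^\vee$ be linear maps that are injective modulo $p$. Suppose that $q(xa)=q(ya)$ and $xa-ya\in L_p$ for all $a\in P$. Then $y=gx$ for some $g\in K_{L,p}$.
\end{lemma}

\begin{proof}
Choose a bilinear form $C:L_p\times L_p\to\ZZ_p$ with $C(u,u)=q(u)$, for example a triangular one. On $F=P\oplus L_p$, define a linear map $E:F\to L_p$ and a $\ZZ_p$-valued bilinear form $\theta$ by
\[
E(a,u)=xa-ya+u,\qquad
\theta\bigl((a,u),(b,v)\bigr)=\bigl(E(a,u),xb\bigr)-(ya,v)+C(u,v).
\]
Since $(xa-ya,xa)=q(xa-ya)$, we have
\begin{equation}\label{eq:wall}
\theta(f,f)=q(Ef),\qquad \theta(f,b)=(Ef,xb)\qquad(f\in F,\ b\in P).
\end{equation}

Let $R_1,R_2\subseteq F/pF$ be the left and right kernels of $\theta$ modulo $p$. They have the same dimension. Both meet $P/pP$ trivially, because $\theta(a,u)=-(ya,u)$ and $\theta(u,a)=(u,xa)$ for $a\in P$ and $u\in L_p$. Enlarge $P/pP$ to a subspace $S$ that is maximal among those meeting both kernels trivially. Then $F/pF=(S+R_1)\cup(S+R_2)$. A vector space is never a union of two proper subspaces, so $S$ is a complement to both kernels. Lift $S$ to a direct summand $F'\supseteq P$ of $F$. The form $\theta$ is perfect on $F'$.

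For $v\in V\otimes\QQ_p$, define $w(v)\in F'\otimes\QQ_p$ by $\theta(f,w(v))=(Ef,v)$ for all $f\in F'$, and put
\[
gv=v-Ew(v).
\]
With $w=w(v)$, we get $q(gv)=q(v)-\theta(w,w)+q(Ew)=q(v)$, so $g$ is an isometry. If $v\in L_p^\vee$, then $w(v)\in F'$ and $gv-v\in L_p$. As $\det g=\pm1$, it follows that $g\in K_{L,p}$. Finally \eqref{eq:wall} gives $w(xb)=b$, whence $gxb=yb$.
\end{proof}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
We must write $Z(T,\varphi)$ in terms of Heegner cycles. By \eqref{eq:span-only}, we may rescale $T$ and $\varphi$ so that $\varphi|_{\Omega_T}$ is supported on $\Omega=\Omega_T\cap(L^\vee)^r$. Regard $\bfx\in\Omega_T$ as an injective map $\QQ^r\to V$, put $P(\bfx)=\bfx^{-1}(L^\vee)$, and call
\[
\tau(\bfx)=\{(a,\bfx a+L):a\in P(\bfx)\}\subset\QQ^r\times A_L
\]
the \emph{type} of $\bfx$. For $\bfx\in\Omega$, pairing with the $x_i$ shows that
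\[
\ZZ^r\subseteq P(\bfx)\subseteq(2|A_L|\,T)^{-1}\ZZ^r.
\]
Hence only finitely many types occur in $\Omega$.

If $\bfx,\bfy\in\Omega$ have the same type, both embed $P(\bfx)=P(\bfy)$ as a direct summand of $L^\vee$, and Lemma~\ref{lem:local} applies at every prime. Thus $\bfy\in K_L\bfx$ and $\varphi(\bfy)=\varphi(\bfx)$. So $\varphi|_\Omega$ is a rational combination of the characteristic functions of the sets $\{\bfy:\tau(\bfy)=\tau(\bfx)\}$. By descending induction on types, ordered by inclusion, it is also a combination of the characteristic functions of the sets
\[
\Omega(\bfx)=\{\bfy\in\Omega_T:\tau(\bfy)\supseteq\tau(\bfx)\}\subseteq\Omega,\qquad\bfx\in\Omega.
\]
Write $P(\bfx)=A\ZZ^r$ with $A\in\GL_r(\QQ)$, and let $\mu\in A_L^r$ be the class of $\bfx A$. Then $\bfy\mapsto\bfy A$ is an equivariant bijection from $\Omega(\bfx)$ onto $\Omega_{A^tTA}\cap(\mu+L^r)$. By \eqref{eq:span-only}, the cycle defined by $\Omega(\bfx)$ is the Heegner cycle $Z(A^tTA,\mu)$.
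\end{proof}

\section{Harmonic forms of slow growth}\label{sec:harmonic}

Throughout this section, $n\geq6$ and $\Gamma\subseteq\rO^+(L)\cap G$ is torsion-free of finite index. We write $X=X_\Gamma$.

\begin{definition}
A smooth form $\omega$ on $\cD$ has \emph{slow growth} if $|\omega(z)|=O(e^{\varepsilon d(o,z)})$ for every $\varepsilon>0$.
\end{definition}

\begin{theorem}\label{thm:vanishing}
Let $\omega$ be a real, closed, primitive $(1,1)$-form on $X$. If $\omega$ is square-integrable on $X$ and has slow growth on $\cD$, then $\omega=0$.
\end{theorem}

We fix such a form $\omega$ for the rest of the section.

\subsection{Symmetry}

The holomorphic tangent space at $[Z]$ is $\operatorname{Hom}(\CC Z,Z^\perp/\CC Z)$. It therefore carries a nondegenerate symmetric bilinear form $\langle\ ,\ \rangle$, defined up to a scalar. Use the Hermitian metric to view $(1,1)$-forms as endomorphisms of this space. Transposition with respect to $\langle\ ,\ \rangle$ is then a $G$-invariant, hence parallel, involution $\alpha\mapsto\alpha^t$ of the bundle of $(1,1)$-forms. In a frame that is orthonormal up to scale for both the metric and $\langle\ ,\ \rangle$, it is ordinary transposition of the coefficient matrix. In particular, it preserves norms and real forms.

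\begin{lemma}\label{lem:symmetric}
We have $\omega^t=\omega$.
\end{lemma}

\begin{proof}
Since $\omega$ is primitive, $*\omega$ is a constant multiple of $\omega\wedge\kappa^{n-2}$. So $\omega$ is coclosed, and hence harmonic. Transposition commutes with $G$, and therefore with the Casimir operator. By (D), the $L^2$ form $\omega-\omega^t$ is harmonic and thus closed.

Let $B$ be the corresponding skew endomorphism. Closedness gives $(\nabla_uB)v=(\nabla_vB)u$ for vectors $u,v$ of type $(1,0)$. Thus $\langle(\nabla_uB)v,w\rangle$ is symmetric in $u,v$ and skew in $v,w$. Any such trilinear form is zero. Since $\omega-\omega^t$ is real, its derivatives of type $(0,1)$ vanish too, and $B$ is parallel. The holonomy group $\SO(2)\times\SO(n)$ acts irreducibly on $\CC^n$, so $B$ is scalar. Being skew, it is zero.
\end{proof}

\subsection{Fourier coefficients}

By (E), we can write $V=(\QQ e_0\oplus\QQ e_0')\perp W$, where $e_0,e_0'$ are isotropic and $(e_0,e_0')=1$. The space $W$ has signature $(1,n-1)$. The map $z\mapsto[z+e_0'-q(z)e_0]$ identifies $\cD$ with the tube
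\[
\{z=x+iy:x\in W_\RR,\ y\in\cC\},
\]
where $\cC$ is a component of $\{y\in W_\RR:(y,y)>0\}$. Real translations and $\SO(W_\RR)^0$ act as subgroups of $G$. In these coordinates $\langle\ ,\ \rangle$ is the given bilinear form on $W_\CC$.

We identify a form $i\sum H_{jk}\,dz_j\wedge d\bar z_k$ with the complex-valued bilinear form $H=(H_{jk})$ on $W_\RR$. For example, $\kappa=-i\partial\bar\partial\log(y,y)$ corresponds to
\begin{equation}\label{eq:metric}
\frac{2(a,y)(b,y)-(y,y)(a,b)}{2(y,y)^2}\qquad(a,b\in W_\RR).
\end{equation}
Put $u_0=y/\sqrt{(y,y)}$, and choose a basis $u_1,\dots,u_{n-1}$ of $y^\perp$ with $(u_j,u_k)=-\delta_{jk}$. The frame $iu_0,u_1,\dots,u_{n-1}$ is orthonormal up to scale for both the metric and $\langle\ ,\ \rangle$. For the form $H$ attached to $\omega$, Lemma~\ref{lem:symmetric} and primitivity therefore read
\begin{equation}\label{eq:hua}
H(a,b)=H(b,a),\quad H(a,y)=-H(y,a)\quad(a,b\in y^\perp),\qquad
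\sum_{j=0}^{n-1}H(u_j,u_j)=0.
\end{equation}
Up to a constant factor, which we ignore, the norm is given by
\[
|H|^2=(y,y)^2\sum_{j,k}|H(u_j,u_k)|^2.
\]

The translations in $\Gamma$ form a lattice $N\subset W$, so we can expand
\[
H(x+iy)=\sum_{\ell\in2\pi N^\vee}H_\ell(y)\,e^{i(\ell,x)}.
\]
The conditions \eqref{eq:hua} are linear and do not involve $x$, so every $H_\ell$ satisfies them. Invariance of $\omega$ gives
\begin{equation}\label{eq:equivariance}
|H_{\gamma\ell}(y)|=|H_\ell(\gamma^{-1}y)|\qquad\bigl(\gamma\in\Gamma\cap\SO(W_\RR)^0\bigr).
\end{equation}
For bounded $x$ we have $d(o,x+iy)=d(o-x,iy)\leq d(o,iy)+O(1)$. Bessel's inequality and slow growth thus give
\begin{equation}\label{eq:bessel}
\sum_\ell|H_\ell(y)|^2=O\bigl(e^{\varepsilon d(o,iy)}\bigr)\qquad\text{for every }\varepsilon>0.
\end{equation}

Fix $\ell\neq0$, abbreviate $y_a=(y,a)$ and $\ell_a=(\ell,a)$, and put
\[
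s=\tfrac12(y,y),\qquad t=(\ell,y).
\]

\begin{lemma}\label{lem:coefficient}
There are smooth functions $h(s,t)$ and $k(s,t)$ such that, on $\cC\setminus\RR\ell$,
\begin{equation}\label{eq:shape}
H_\ell(a,b)=h\cdot(a,b)+h_s\,y_ay_b+(h_t+h)\,y_a\ell_b+(h_t-h)\,\ell_ay_b+k\,\ell_a\ell_b,
\end{equation}
where $h_s,h_t$ are the partial derivatives of $h$. They satisfy
\begin{equation}\label{eq:system}
2s\,h_t+t\,k=0,\qquad 2s\,h_s-(\ell,\ell)\,k=(n-2)\,h.
\end{equation}
\end{lemma}

\begin{proof}
We first find a potential. Let $\partial_a$ be the derivative in $y$ in the direction $a$, and consider the commuting operators $D_a^\pm=\partial_a\pm\ell_a$. The equations $\partial\omega=\bar\partial\omega=0$ give
\[
D_a^-H_\ell(b,c)=D_b^-H_\ell(a,c),\qquad D_a^+H_\ell(b,c)=D_c^+H_\ell(b,a).
\]
Fix $a$ with $\ell_a=\frac12$. The one-forms $e^{t}H_\ell(a,\cdot)$ and $e^{-t}H_\ell(\cdot,a)$ are closed on the convex set $\cC$. Hence $H_\ell(a,c)=D_c^+f_1$ and $H_\ell(b,a)=D_b^-f_2$ for some functions $f_1,f_2$. The function $f=f_2-f_1$ satisfies
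\begin{equation}\label{eq:potential}
D_b^-D_c^+f=D_c^+H_\ell(b,a)-D_b^-H_\ell(a,c)=(D_a^+-D_a^-)H_\ell(b,c)=H_\ell(b,c).
\end{equation}

The first condition in \eqref{eq:hua} now says that $\ell_c\,\partial_bf=\ell_b\,\partial_cf$ for $b,c\in y^\perp$. If $y\notin\RR\ell$, we can choose $c$ with $\ell_c\neq0$, and we find that $\partial_bf=0$ for all $b$ orthogonal to $y$ and $\ell$. The fibres of the submersion $(s,t):\cC\setminus\RR\ell\to\RR^2$ are spheres, paraboloids or sheets of hyperboloids of dimension $n-2$. They are connected, so $f=F(s,t)$ for a smooth function $F$. Expanding \eqref{eq:potential} gives \eqref{eq:shape}, with $h=F_s$ and $k=F_{tt}-F$.

For $a\in y^\perp$, formula \eqref{eq:shape} yields
\begin{align*}
H_\ell(a,y)+H_\ell(y,a)&=2\ell_a\,(2s\,h_t+t\,k),\\
\sum_jH_\ell(u_j,u_j)&=(2-n)h+2s\,h_s+\frac ts\,(2s\,h_t+t\,k)-(\ell,\ell)\,k.
\end{align*}
Both expressions vanish by \eqref{eq:hua}, which proves \eqref{eq:system}.
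\end{proof}

\subsection{The vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We first show that $H_\ell=0$ for every $\ell\neq0$.

\smallskip
\emph{Case 1: $(\ell,\ell)\geq0$.} Here $t$ does not vanish on $\cC$. Since $\partial_\ell s=t$ and $\partial_\ell t=(\ell,\ell)$, eliminating $k$ from \eqref{eq:system} gives $2s\,\partial_\ell h=(n-2)\,t\,h$, that is,
\[
\partial_\ell\bigl(s^{1-n/2}h\bigr)=0.
\]
Start at any point of $\cC\setminus\RR\ell$, and follow the ray in whichever of the directions $\pm\ell$ lies in $\overline\cC$. The ray stays in $\cC\setminus\RR\ell$, and along it $s$ increases to infinity and $h=c\,s^{n/2-1}$ for a constant $c$. Evaluating \eqref{eq:shape} on a vector orthogonal to $y$ and $\ell$ gives
\[
|H_\ell(y)|\geq2s|h|=2|c|\,s^{n/2}.
\]
By \eqref{eq:metric}, the speed of the ray is $O(|t|/s)=O(|\partial_\ell\log s|)$, so $d(o,iy)=O(\log s)$ as $s\to\infty$. Now \eqref{eq:bessel} forces $c=0$. Thus $h$ vanishes identically, and so does $k$ by \eqref{eq:system}. Hence $H_\ell=0$.

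\smallskip
\emph{Case 2: $(\ell,\ell)<0$.} Here $\cC$ does not meet $\RR\ell$, and $(s,t)$ takes all values in $\RR_{>0}\times\RR$. By \eqref{eq:shape}, the norm $|H_\ell(y)|$ is a continuous function $\nu(s,t)$.

The rational subspace $\ell^\perp\subset W$ has signature $(1,n-2)$ and dimension $n-1\geq5$. By (E), it contains an isotropic vector $e\neq0$. For a sufficiently divisible nonzero $v\in W\cap\RR\ell$, the Eichler transformation
\[
\gamma(w)=w+(w,v)e-(w,e)v-q(v)(w,e)e
\]
lies in $\Gamma\cap\SO(W_\RR)^0$. It satisfies $\gamma^j\ell=\ell+j\eta$, where $\eta=(\ell,v)e\neq0$. By \eqref{eq:equivariance},
\[
|H_{\ell+j\eta}(y)|=\nu\bigl(s,t+j(\eta,y)\bigr)\qquad(j\in\ZZ).
\]

Choose an isotropic $e'\in\ell^\perp$ with $(e,e')=1$. For $r\geq1$, let $a_r\in\SO(W_\RR)^0$ multiply $e$ by $r$ and $e'$ by $r^{-1}$, and fix their orthogonal complement. Fix $y\in\cC$. Replacing $y$ by $a_ry$ leaves $s$ and $t$ unchanged and divides $(\eta,y)$ by $r$. Since $a_r$ is a one-parameter group of isometries in the variable $\log r$, we have $d(o,ia_ry)=O(1+\log r)$. Applying \eqref{eq:bessel} at $a_ry$ gives
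\[
\sum_{j\in\ZZ}\nu\Bigl(s,\,t+\frac{j(\eta,y)}r\Bigr)^2=O(r^{1/2}).
\]
If $\nu(s,t)\neq0$, continuity makes the left-hand side at least a positive multiple of $r$ for large $r$, a contradiction. So $H_\ell(y)=0$.

\smallskip
We have shown that $\omega$ is invariant under all real translations. Its stabilizer in $G$ is thus a closed subgroup of positive dimension containing $\Gamma$. As $\Gamma$ is Zariski dense, the Lie algebra of this stabilizer is a nonzero ideal in the simple Lie algebra $\mathfrak{so}(2,n)$. Hence $\omega$ is $G$-invariant. By irreducibility of the isotropy representation it is a multiple of $\kappa$, and being primitive, it is zero.
\end{proof}

\section{Picard groups of Baily--Borel compactifications}\label{sec:picard}

We keep the assumptions of Section~\ref{sec:harmonic} until Section~\ref{subsec:end}. Let $\cM$ be a very ample line bundle on $\overline X=\overline X_\Gamma$, and let
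\[
\Phi:\cD\longrightarrow\overline X\hookrightarrow\PP^m
\]
be the associated map. The pullback $\omega_0$ of the Fubini--Study form is the curvature form of a Hermitian metric on $\cM|_X$.

\subsection{Bounded curvature}

The next lemma is where we exploit that $\cM$ is a line bundle on all of $\overline X$.

\begin{lemma}\label{lem:bounded}
The tensors $\omega_0$ and $\nabla\omega_0$ are bounded on $\cD$.
\end{lemma}

\begin{proof}
Use the notation and the bounded realization of (B), and write $B(z)$ for the ball of radius one about $z$ for the distance $d$. The set $\Xi\fS B(o)$ lies in $\Xi\fS'o$ for some Siegel set $\fS'$. Hence $\Phi$ is uniformly continuous on it for the Euclidean distance. The elements of $G$ are uniformly bounded holomorphic maps $\cD\to\CC^n$, so they are equicontinuous at $o$. It follows that the family
\[
\{\Phi\circ g:g\in G\}=\{\Phi\circ g:g\in\Xi\fS\}
\]
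is equicontinuous at $o$. Up to a unitary transformation of $\PP^m$, each of its members therefore maps a fixed neighbourhood of $o$ into the unit ball of a standard affine chart. Cauchy's estimates bound $g^*\omega_0$ and its first derivatives at $o$, uniformly in $g$.
\end{proof}

\subsection{The harmonic representative}

\begin{proposition}\label{prop:harmonic}
There are $c\in\RR$ and a smooth real function $\phi$ on $X$ such that
\[
\omega=\omega_0-c\kappa+i\partial\bar\partial\phi
\]
is primitive, square-integrable, and of slow growth.
\end{proposition}

\begin{proof}
Choose $c$ so that $f=\tr(\omega_0-c\kappa)$ has mean zero on $X$. By Lemma~\ref{lem:bounded}, $f$ and $\nabla f$ are bounded. Primitivity of $\omega$ means that $\Delta\phi=f$, where $\Delta=-\tr i\partial\bar\partial$ is the nonnegative Laplacian, up to a positive constant.

Let $\Pi$ be the projection onto the constants. By (C), the operator $e^{-\tau\Delta}-\Pi$ has norm at most $e^{-\delta\tau}$ on $L^2(X)$, for some $\delta>0$. Its norm on $L^\infty(X)$ is at most $2$. By Riesz--Thorin interpolation, its norm on $L^p(X)$ is at most $2e^{-2\delta\tau/p}$ for $2\leq p<\infty$. Therefore
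\[
\phi=\int_0^\infty e^{-\tau\Delta}f\,d\tau
\]
lies in all these spaces and solves $\Delta\phi=f$. It is smooth by elliptic regularity.

The interior elliptic estimate on $B(z)\subset\cD$ bounds the second derivatives of $\phi$ at $z$ in terms of the $L^p$ norm of $\phi$ and the $C^1$ norm of $f$ on that ball. By homogeneity, its constant does not depend on $z$. Thus
\begin{equation}\label{eq:elliptic}
|\omega(z)|^p\leq C_p\Bigl(1+\int_{B(z)}|\phi|^p\Bigr).
\end{equation}
The integral over $X$ of $z\mapsto\int_{B(z)}|\phi|^2$ is $\operatorname{vol}(B(o))\int_X|\phi|^2$. So $\omega$ is square-integrable.

Each fibre of $B(z)\to X$ has at most
\[
\#\{\gamma\in\Gamma:d(z,\gamma z)\leq2\}\leq\#\{\gamma\in\Gamma:d(o,\gamma o)\leq2d(o,z)+2\}\leq Ce^{Cd(o,z)}
\]
elements, because $\Gamma$ is discrete and the volume of balls in $\cD$ grows at most exponentially. Here $C$ is independent of $p$. By \eqref{eq:elliptic}, we get $|\omega(z)|=O(e^{Cd(o,z)/p})$ for every finite $p\geq2$, which is slow growth.
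\end{proof}

\subsection{Proof of Theorem~\ref{thm:picard}}\label{subsec:end}

Pullback along a finite surjection of normal varieties is injective on rational Picard groups, as one sees by taking norms. By (A), we may therefore shrink $\Gamma$ so that it is torsion-free and contained in $G$. Since $\Pic(\overline X)$ is generated by very ample line bundles, it suffices to treat one such bundle $\cM$.

The form $\omega$ of Proposition~\ref{prop:harmonic} is real and closed, so it vanishes by Theorem~\ref{thm:vanishing}:
\begin{equation}\label{eq:flat}
\omega_0-c\kappa+i\partial\bar\partial\phi=0.
\end{equation}
A general complete intersection curve in $\overline X$ avoids the boundary. Integrating \eqref{eq:flat} over it shows that $c$ is the ratio of the degrees of $\cM$ and $\bar\lambda_\Gamma$ on this curve. Hence $c\in\QQ$. Write $c=a/b$, with $b>0$ and with $a$ so divisible that the $a$-th power of the Hodge bundle extends to a line bundle $\mathcal L$ on $\overline X$. Put $\mathcal N=\cM^{\otimes b}\otimes\mathcal L^{-1}$.

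By \eqref{eq:flat}, the bundle $\mathcal N|_X$ has a flat Hermitian metric. It therefore comes from a unitary character of $\pi_1(X)=\Gamma$, which has finite order by (C). So a positive power of $\mathcal N|_X$ has a nowhere vanishing holomorphic section. As $\overline X$ is normal and its boundary has codimension at least two, this section and its inverse extend to $\overline X$. The extensions are algebraic by GAGA. Thus $\mathcal N$ is torsion, and $[\cM]=c\bar\lambda_\Gamma$ in $\Pic(\overline X)_\QQ$. \qed

\begin{remark}
The hypothesis $n\geq6$ enters only in Case~2 of the proof of Theorem~\ref{thm:vanishing}, where Meyer's theorem is applied to $\ell^\perp$. All other steps work for $n\geq3$. For $n\leq5$ the space $\ell^\perp$ can be anisotropic, and we make no claim in that range.
\end{remark}

\begin{thebibliography}{BLMM17}

\bibitem[BB66]{BB66}
W.~L. Baily, Jr. and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

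\bibitem[BHV08]{BHV08}
B.~Bekka, P.~de~la Harpe, and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BLMM17]{BLMM17}
N.~Bergeron, Z.~Li, J.~Millson, and C.~Moeglin, \emph{The Noether--Lefschetz conjecture and generalizations}, Invent. Math. \textbf{208} (2017), 501--552.

\bibitem[Bor60]{Bor60}
A.~Borel, \emph{Density properties for certain subgroups of semi-simple groups without compact components}, Ann. of Math. (2) \textbf{72} (1960), 179--188.

\bibitem[Bor69]{Bor69}
A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[Bor72]{Bor72}
A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem[BW00]{BW00}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., American Mathematical Society, 2000.

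\bibitem[BF01]{BF01}
J.~H. Bruinier and E.~Freitag, \emph{Local Borcherds products}, Ann. Inst. Fourier \textbf{51} (2001), 1--26.

\bibitem[BZ26]{BZ26}
J.~H. Bruinier and R.~Zuffetti, \emph{Lefschetz decompositions of Kudla--Millson theta functions}, Proc. Lond. Math. Soc. (3) \textbf{133} (2026), Paper No.~e70196.

\bibitem[dR84]{dR84}
G.~de~Rham, \emph{Differentiable manifolds}, Springer, 1984.

\bibitem[HLMY26]{HLMY26}
C.~Huang, Z.~Li, M.~K.-H. M\"uller, and Z.~Ye, \emph{The Picard group of the Baily--Borel compactification of the moduli space of quasi-polarized K3 surfaces and generalizations}, arXiv:2411.12931.

\bibitem[JK80]{JK80}
K.~D. Johnson and A.~Kor\'anyi, \emph{The Hua operators on bounded symmetric domains of tube type}, Ann. of Math. (2) \textbf{111} (1980), 589--608.

\bibitem[Kit93]{Kit93}
Y.~Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge University Press, 1993.

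\bibitem[KO71]{KO71}
S.~Kobayashi and T.~Ochiai, \emph{Satake compactification and the great Picard theorem}, J. Math. Soc. Japan \textbf{23} (1971), 340--350.

\bibitem[Kud04]{Kud04}
S.~S. Kudla, \emph{Special cycles and derivatives of Eisenstein series}, Heegner points and Rankin $L$-series, Cambridge University Press, 2004, 243--270.

\bibitem[Li92]{Li92}
J.-S. Li, \emph{Nonexistence of singular cusp forms}, Compositio Math. \textbf{83} (1992), 43--51.

\bibitem[LY26]{LY26}
Z.~Li and Z.~Ye, \emph{Special cycles and Picard groups of Baily--Borel compactifications}, arXiv:2610.38187.

\bibitem[Lud26]{Lud26}
N.~Ludwig, \emph{Irreducibility of primitive special cycles in locally symmetric spaces of orthogonal type}, arXiv:2611.30782.

\bibitem[PS83]{PS83}
I.~I. Piatetski-Shapiro, \emph{On the Saito--Kurokawa lifting}, Invent. Math. \textbf{71} (1983), 309--338.

\bibitem[Ser73]{Ser73}
J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

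\bibitem[VZ84]{VZ84}
D.~A. Vogan, Jr. and G.~J. Zuckerman, \emph{Unitary representations with nonzero cohomology}, Compositio Math. \textbf{53} (1984), 51--90.

\bibitem[Wal59]{Wal59}
G.~E. Wall, \emph{The structure of a unitary factor group}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{1} (1959).

\end{thebibliography}

\end{document}
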